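\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sect}[1]{\bigskip\noindent{\large\bf #1}\par\nopagebreak\medskip}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak}
\begin{document}

\centerline{\LARGE\bf The Classification of K\"ahler Submanifolds}
\medskip
\centerline{\LARGE\bf with Parallel Pluri-Mean Curvature}

\vskip .4in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the K\"ahler submanifolds of Euclidean space with parallel
pluri-mean curvature. The list includes a new family of minimal K\"ahler
surfaces in $S^7$, which has compact members with holonomy $U(2)$.
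\end{abstract}

\footnotetext{MSC 2020 -- primary: 53C42, 53C40; secondary: 53C55, 53C43}

\sect{I - Introduction}

By a theorem of Yau [Y], a surface of $\R^n$ with nonzero parallel mean
curvature is minimal in a round sphere, unless it lies in a three dimensional
affine subspace or sphere. Ferreira and Tribuzy [F-T] carried this reduction of
codimension over to symmetric spaces. Their method is to restrict the second
fundamental form by the Ricci equation of a parallel normal field, and then to
deduce from the Codazzi equation that a bundle built from the second osculating
space is parallel.

For an isometric immersion $\varphi:M\to\R^n$ of a connected K\"ahler manifold of
complex dimension $m$, with second fundamental form $\alpha$, the counterpart of
the mean curvature $H$ is the {\it pluri-mean curvature}
$$\alpha^{(1,1)}(u,v)=\tfrac12\big(\alpha(u,v)+\alpha(Ju,Jv)\big).$$
The immersion is {\it pluriminimal} if this tensor vanishes and {\it ppmc} if it
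is parallel. The ppmc immersions are exactly those with pluriharmonic Gauss map,
and exactly those which locally have an associated family; see Burstall,
Eschenburg, Ferreira and Tribuzy [B-E-F-T].

Eschenburg, Ferreira and Tribuzy [E-F-T1] used the holonomy theorem of Berger and
Simons to study the isotropic case, where the associated family is trivial, and
classified it in low codimension. Eschenburg, Kollross and Tribuzy [E-K-T] gave
lower bounds for the codimension. In [E-F-T2] it was shown that the standard
embedding is the only ppmc immersion of $\C P^2$ into $\R^8$. The general
classification has remained open. To our knowledge, all irreducible examples
found so far with $m\geq2$ are pluriminimal or have parallel $\alpha$.

Here we solve the classification problem in every dimension and codimension. The
starting point is the method of [F-T], applied to the whole parallel bundle
spanned by $\alpha^{(1,1)}$ (Lemma 2).

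Two special kinds of immersions will appear. A {\it Legendrian cylinder} is a map
$(t,x)\mapsto e^{it}L(x)$, where $L$ is a minimal Legendrian surface of a round
sphere $S^5\subset\C^3$ centered at the origin. An isometric immersion of a
K\"ahler manifold with $m=2$ into $\R^8$ is called {\it exceptional} if it is
minimal in a round $S^7$ and $|\alpha^{(1,1)}(v,v)|$ is constant on the unit
tangent bundle. By a product of immersions we mean the extrinsic product, with
factors in orthogonal subspaces.

The classification reads:

\head{Theorem 1}

A ppmc immersion $\varphi:M\to\R^n$ is locally a product of immersions of the
following types:

i) pluriminimal immersions;

ii) surfaces (of real dimension two) with parallel mean curvature $H\neq0$;

iii) immersions with parallel second fundamental form;

iv) Legendrian cylinders in $S^5$;

v) exceptional immersions into $S^7$.

\noindent If $M$ is complete and simply connected, the product is global.
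Conversely, such a product is ppmc for every K\"ahler structure which extends
those of the factors i), ii), v) and of the surfaces $L$ in iv).

\medskip

The first three types are described in [D-G], [Y] and [Fe]. The last one contains
the standard $\C P^2$, but it is much larger:

\head{Theorem 2}

Every nonconstant real solution of $u_{z\bar z}+2\sinh 2u=0$ on a simply
connected domain $D\subset\C$ gives an explicit exceptional immersion of
$D\times\C P^1$, whose metric has holonomy $U(2)$ and is not locally symmetric.
Infinitely many of these descend to pairwise non-isometric metrics and immersions
of the compact surface $(\C/\Gamma)\times\C P^1$, where
$\Gamma=\mathbb Z+e^{i\pi/3}\mathbb Z$.

\medskip

In Section IV we give intrinsic equations for all exceptional immersions. We also
prove a Hopf theorem for compact simply connected $M$, with no restriction on the
dimension or the codimension.

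\sect{II - Proof of the main theorem}

We may suppose that $M$ is simply connected. We rely on three classical facts.

\head{Theorem 3}

a) If $M=M_1\times M_2$ is a Riemannian product and $\alpha(TM_1,TM_2)=0$, then
$\varphi$ is a product of immersions.

b) If a parallel normal subbundle of rank $k$ contains the values of $\alpha$,
then $\varphi(M)$ lies in an affine subspace of dimension $2m+k$.

c) There is a parallel, orthogonal, $J$-invariant splitting
$TM=\cP_0\oplus\cP_1\oplus\dots\oplus\cP_l$. The holonomy group fixes $\cP_0$ and
is a product of groups $G_j$, $j\ge1$, where $G_j$ acts irreducibly on $\cP_j$ and
trivially on the other summands. Either $G_j$ is $U(p)$, $SU(p)$ or $Sp(p/2)$,
with $2p=\dim\cP_j$, or the factor is locally Hermitian symmetric and $G_j$ is its
isotropy group.

\medskip

See [M] for a), [E] for b) and [B, Chapter 10] for c). In all the cases of c),
the $G_j$-orbit of $x\in\cP_j$ contains $-x$.

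All tensors, including $\la\ ,\ \ra$, are extended complex linearly. Capital
letters $X,Y,Z,\dots$ denote vectors of the $(1,0)$ bundle $T'$, and $\{E_k\}$ is
a unitary basis of $T'$. Let $N$ be the complexified normal bundle. Write the flat
connection of $M\times\R^n$ as $d=\nabla+\theta$, where $\nabla$ is the sum of the
tangent and normal connections and
$$\theta_uv=\alpha(u,v),\qquad \theta_u\eta=-A_\eta u .$$
The Gauss and Ricci equations say that the curvature of $\nabla$ is
\begin{equation}\label{GR}
R(u,v)=-[\theta_u,\theta_v].
\end{equation}
The Codazzi equation says that $\nabla\alpha$ is symmetric. So $\varphi$ is ppmc
if and only if $\nabla\alpha=C+\bar C$, with $C$ of type $(3,0)$.

Let $q$ be the restriction of $\alpha$ to $T'\times T'$ and put
$q_\eta=\la q,\eta\ra$. Define $a_\eta\in\End T'$ by
$\la a_\eta X,\bar Y\ra=\la\alpha(X,\bar Y),\eta\ra$, so that
$a_\eta^*=a_{\bar\eta}$. On a K\"ahler manifold $R(X,Y)v=0$ for every complex
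tangent vector $v$. Hence
\begin{equation}\label{G}
a_{\alpha(X,v)}Y=a_{\alpha(Y,v)}X .
\end{equation}

Assume that $\varphi$ is ppmc. Then $a$ is parallel. So are the span $N^0$ of the
vectors $\alpha(X,\bar Y)$ and its orthogonal complement $N^1=\ker a$. We split
$q=q^0+q^1$ accordingly. As in [B-E-F-T, Lemma 1], $R(X,Y)$ vanishes on $N^0$,
because it vanishes on $T'\otimes\bar T'$. Since
$\la A_\zeta X,A_\eta Y\ra=q_\zeta(X,a_\eta Y)+q_\eta(a_\zeta X,Y)$, the Ricci
equation gives, for $\eta\in N^0$ and $\zeta\in N$,
\begin{equation}\label{Ric}
q_\zeta(X,a_\eta Y)-q_\zeta(a_\eta X,Y)=q_\eta(X,a_\zeta Y)-q_\eta(a_\zeta X,Y).
\end{equation}
In particular
\begin{equation}\label{Ric1}
q^1(a_\eta X,Y)=q^1(X,a_\eta Y).
\end{equation}
We also recall Bochner's formula: if a tensor field $\sigma$ satisfies
$\nabla_{\bar X}\sigma=0$ for all $X$, then
\begin{equation}\label{Boch}
\nabla^2_{\bar Y,Y}|\sigma|^2=|\nabla_Y\sigma|^2-\la R(Y,\bar Y)\sigma,\bar\sigma\ra .
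\end{equation}

\head{Lemma 1}

Locally $\varphi$ is a product of a pluriminimal immersion and of ppmc immersions
for each of which the $a_\eta$ generate the algebra $\End T'$.

\head{Proof of Lemma 1:}

At a point, write $T'=T_0\oplus T_1\oplus\dots\oplus T_r$ orthogonally, where
$T_0$ is the common kernel of the $a_\eta$ and the other summands are invariant
and irreducible. Let $X\in T_j$ and $Y\in T_k$, with $j\neq k$. Then
$\alpha(X,\bar Y)=0$. The two sides of (\ref{G}) lie in $T_k$ and in $T_j$, so both
vanish. This has two consequences.

First, $a_\eta$ vanishes on $T_k$ when $\eta\in\alpha(T_j,\bar T')$. By Burnside's
theorem the $a_\eta$ generate $\bigoplus_{j\geq1}\End T_j$. This algebra is
parallel and the holonomy group is connected, so the $T_j$ extend to parallel
subbundles.

Secondly, $a_{q(X,Y)}Z=a_{q(X,Z)}Y=0$ for all $Z$, so $q^0(X,Y)=0$. Suppose, as we
may, that $j\neq0$. For $\eta\in\alpha(T_j,\bar T')$, (\ref{Ric1}) gives
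$q^1(a_\eta X,Y)=0$, and the vectors $a_\eta X$ span $T_j$. Thus $q(T_j,T_k)=0$
and Theorem 3a) applies. $\square$

\bigskip

The factors with $m=1$ are of type i) or ii). So we assume in Lemmas 2 to 6 that
$m\geq2$ and that the $a_\eta$ generate $\End T'$.

\head{Lemma 2}

The tensor $q^1$ is parallel. Consequently the first normal space of $\varphi$ is
a parallel bundle.

\head{Proof of Lemma 2:}

Let $c=\la C,\zeta\ra$, with $\zeta\in N^1$. Differentiating (\ref{Ric1}) we see
that each $a_\eta$ belongs to the space $\mathcal A$ of endomorphisms $A$ with
$c(AX,Y,Z)=c(X,AY,Z)$. By the Codazzi equation $c$ is symmetric, so such an $A$ can
be moved between any two arguments. For $A,B\in\mathcal A$ we get
$$c(ABX,Y,Z)=c(X,AY,BZ)=c(BAX,Y,Z)=c(X,ABY,Z).$$
Hence $\mathcal A$ is an algebra, so it is all of $\End T'$, and
$c([A,B]X,Y,Z)=0$. As $m\geq2$, the vectors $[A,B]X$ span $T'$. Therefore $c=0$.
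$\square$

\bigskip

By Theorem 3b) we may now assume that $N$ is spanned by the values of the parallel
tensors $\alpha^{(1,1)}$, $q^1$ and $\bar q^1$. Then $R(u,v)$ vanishes on $N$ if it
vanishes on $TM$, and (\ref{GR}) gives
\begin{equation}\label{comm}
[\theta_u,\theta_v]=0\quad\mbox{whenever}\quad R(u,v)|_{TM}=0 .
\end{equation}

\head{Lemma 3}

We have $(\nabla\alpha)(u,v,\cdot)=0$ if $u\in\cP_0$, and also if $u\in\cP_j$ and
$v\in\cP_k$ with $j\neq k$.

\head{Proof of Lemma 3:}

Let $\sigma$ be the restriction of the one-form $\theta$ to the $(1,0)$ vectors of
$\cP_j$. The ppmc condition gives $\nabla_{\bar X}\sigma=0$. Take $Y$ orthogonal to
$\cP_j$ if $j\geq1$, and arbitrary if $j=0$. The Gauss equation gives
$$|\sigma|^2=\la\tr\alpha,\tr_{\cP_j}\alpha\ra-s_j,$$
where $s_j$ is the scalar curvature of the $j$-th local factor. The first term is
constant, $s_j$ is a function on that factor, and $s_0=0$. So the left side of
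(\ref{Boch}) vanishes. For $X$ tangent to the $j$-th factor, $R(Y,\bar Y)X=0$, and
$\theta_X$ commutes with $\theta_Y$ and $\theta_{\bar Y}$ by (\ref{comm}). Hence
$R(Y,\bar Y)\sigma=0$ by (\ref{GR}), and so $\nabla_Y\sigma=0$. $\square$

\head{Lemma 4}

Let $\cP=\cP_j\neq TM$, and suppose that $C$ does not vanish identically on $\cP$.
Then there is a parallel unit field $e\in\cP_0$ such that $\cP\oplus\R e$ is
tangent to a factor of $\varphi$, and this factor is a Legendrian cylinder.

\head{Proof of Lemma 4:}

By Lemma 3, $j\geq1$. Let $P$ be the $(1,0)$ part of $\cP$ and let
$\cQ=\cP^\perp$. For $x,y\in\cP$ and $u,v\in\cQ$ we have
\begin{equation}\label{beta}
\la\alpha(x,v),\alpha(y,u)\ra=\la\alpha(x,y),\alpha(u,v)\ra=\la x,y\ra\,\beta(u,v),
\end{equation}
where $\beta$ is a parallel positive semidefinite form on $\cQ$. Indeed, the first
equality is the Gauss equation. The first expression is parallel by Lemma 3, the
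second is symmetric in $x,y$, and $G_j$ is irreducible. Moreover $\beta\neq0$, for
otherwise every $a_\eta$ would preserve $P$.

Let $X,Z\in P$. Differentiate $[\theta_X,\theta_u]=0$ along $Z$, use Lemma 3 and
restrict to $N$. The result is
$$\sum_k C(Z,X,E_k)\wedge\alpha(u,\bar E_k)=0,$$
where $E_k$ runs over a unitary basis of $P$. If $\beta(u,u)>0$, the vectors
$\alpha(u,\bar E_k)$ are independent by (\ref{beta}), and Cartan's lemma gives
$C(P,P,P)\subset\alpha(u,\bar P)$. For $\beta$-orthogonal $u,v$, the spaces
$\alpha(u,\bar P)$ and $\alpha(v,\bar P)$ are Hermitian orthogonal. Hence $\beta$
has rank one. So $\beta(u,u)=\kappa\la u,e\ra^2$, with a constant $\kappa>0$ and a
parallel unit field $e$.

Put $\cE=\cP\oplus\R e$ and let $v\perp\cE$ be tangent. Then $\theta_v$ vanishes on
$\cP$ by (\ref{beta}), and commutes with $\theta_x$ and $\theta_e$ by (\ref{comm}).
For a unit $x\in\cP$, the $\cQ$-component of $A_{\alpha(x,x)}e$ is $\kappa e$. Thus
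$$0=\theta_e\theta_x\theta_vx=\theta_v\theta_e\theta_xx=-\kappa\,\alpha(v,e).$$
By Theorem 3a), $\cE$ is tangent to a factor $\psi$ of $\varphi$.

The field $\theta_e$ is $\nabla$-parallel by Lemma 3 and commutes with $\theta$, so
it is a constant skew matrix. The parallel symmetric endomorphism
$\theta_e^2|_{TM}$ preserves $\cP$, where it equals $-\kappa$ by (\ref{beta}), and
it vanishes on $\cE^\perp$. So $e$ is an eigenvector. Its eigenvalue is also
$-\kappa$, because $\theta_x\theta_e^2e=\theta_e^3x=-\kappa\theta_xe$ and
$\theta_xe\neq0$. Hence $\theta_e/\sqrt\kappa$ is a complex structure on its image,
the constant space $\cE\oplus\theta_e\cE$. From
$-\kappa\alpha(x,y)=\theta_e(\theta_e\theta_xy)$ we get
$\alpha(\cE,\cE)\subset\theta_e\cE$.

The field $\xi=\theta_ee$ satisfies $d\xi=-\kappa\,d\psi$ on $\cE$. After a
translation, $\psi=-\xi/\kappa$, and so $|\psi|^2=1/\kappa$ and $\theta_e\psi=e$.
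Therefore $\psi(t,x)=\exp(t\theta_e)L(x)$, where $L$, the restriction of $\psi$ to a
leaf of $\cP$, is Legendrian.

The cubic form $\la\alpha(x,y),\theta_ez\ra$ on $\cP$ is symmetric by the Gauss
equation. Its part of type $(2,1)+(1,2)$ is parallel. That part is then an odd
$G_j$-invariant polynomial, so it is zero. Together with (\ref{beta}) this gives
$\alpha(X,\bar Y)=\la X,\bar Y\ra\xi$ on $P$, so $L$ is minimal in the sphere.
Finally, (\ref{G}) becomes $\la X,\bar Z\ra Y=\la Y,\bar Z\ra X$ on $P$, which forces
$\dim_\C P=1$. $\square$

\head{Lemma 5}

If $M$ is irreducible and locally symmetric, then $\alpha$ is parallel.

\head{Proof of Lemma 5:}

As $M$ is Einstein, $\sum_jR(E_j,\bar E_j)$ acts on $T'$ as a scalar, and hence on
$N^0$ as zero. For real $\eta,\zeta\in N^0$,
$$\sum_j\la A_\zeta E_j,A_\eta\bar E_j\ra
=\tr(a_\zeta a_\eta)+\sum_{j,k}q_\zeta(E_j,E_k)\,\overline{q_\eta(E_j,E_k)},$$
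and by the Ricci equation this is symmetric in $\eta,\zeta$. So the nonnegative
Hermitian operator $\sum q^0(E_j,E_k)\otimes\overline{q^0(E_j,E_k)}$ is real. Its
image $K$, the span of the values of $q^0$, therefore satisfies $K=\bar K$.

On the open dense set where $K$ has locally constant rank, it is preserved by every
$\nabla_{\bar X}$. By conjugation it is preserved by every $\nabla_X$. With Lemma 2
we conclude that $C$ takes values in $K$. On the other hand, differentiating the
Gauss equation
$$\la R(X,\bar Y)Z,\bar W\ra=\la\alpha(Z,\bar Y),\alpha(X,\bar W)\ra
-\la q(X,Z),\overline{q(Y,W)}\ra$$
gives $\la C,\bar q\ra=0$. Hence $C=0$. $\square$

\head{Lemma 6}

Let the holonomy group be $U(m)$, $SU(m)$ or $Sp(m/2)$. If $m\geq3$, then $q=0$. If
$m=2$, then $\varphi$ is exceptional.

\head{Proof of Lemma 6:}

By (\ref{G}), $\la\alpha(X,\bar Y),\alpha(Z,\bar W)\ra$ defines a parallel Hermitian
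form on $S^2T'$. The three groups act irreducibly on this space. So, for a constant
$b>0$,
\begin{equation}\label{b}
a_{\alpha(X,\bar Y)}Z=b\big(\la X,\bar Y\ra Z+\la Z,\bar Y\ra X\big).
\end{equation}
Thus $a:N^0\to\End T'$ is bijective and $a_H=b\frac{m+1}{m}I$. Given $X$ and $Z$, we
can choose $Y$ and $\eta$ with $a_\eta X=0$ and $a_\eta Y=Z$. Then (\ref{Ric1}) gives
$q^1=0$, and (\ref{Ric}) with $\zeta=H$ gives $q_H=0$. Hence $N=N^0$ has rank $m^2$,
and $A_H$ is a positive constant multiple of the identity. So $\varphi$ is minimal in
a sphere. This settles the case $m=2$.

Put $S_{XY}=a_{q(X,Y)}$. By (\ref{G}), $S_{XY}Z$ is symmetric in $X,Y,Z$. Evaluate
(\ref{Ric}) on a pair $Z,W$, with $\eta=\alpha(X,\bar U)$ and
$\zeta=\alpha(Y,\bar V)$, and let $U,V$ vary. By (\ref{b}) the equation is equivalent
to
\begin{equation}\label{wedge}
S_{XY}Z\wedge W+Z\wedge S_{XY}W=0 .
\end{equation}
For $m\geq3$ the Lie algebra $\End T'$ acts faithfully on $\Lambda^2T'$. Therefore
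$S=0$, that is, $q=0$. $\square$

\bigskip

For $m=2$, equation (\ref{wedge}) says only that $\tr S_{XY}=0$. This is the origin of
the exceptional family.

\head{Lemma 7}

Every exceptional immersion satisfies (\ref{b}) and is ppmc.

\head{Proof of Lemma 7:}

Equation (\ref{G}) does not need the ppmc condition. So we may polarize
$|\alpha(X,\bar X)|^2=2b|X|^4$ and obtain (\ref{b}). Here $b>0$ since $H\neq0$. As $N$
has rank four, the vectors $\alpha(Z,\bar V)$ span it. Consider
$$\Theta=\la(\nabla_X\alpha)(Y,\bar U),\alpha(Z,\bar V)\ra .$$
It is symmetric in $X,Y$. By the derivative of (\ref{b}), it changes sign when $(Y,U)$
and $(Z,V)$ are exchanged. Its symmetric part in $U,V$ is thus symmetric in $X,Y$ and
skew in $Y,Z$, so it vanishes. Hence $\Theta=\Theta_0(X,Y,Z)\,\overline{\det(U,V)}$.
Since $\varphi$ is minimal in a sphere, $H$ is parallel, and so
$\sum_k\Theta_0(X,E_k,Z)\,\overline{\det(E_k,V)}=0$. It follows that $\Theta_0=0$.
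$\square$

\bigskip

We can now finish the proof of Theorem 1. Take a non-pluriminimal factor of Lemma 1
with $m\geq2$. If its holonomy is irreducible, it is of type iii) or v), by Theorem
3c) and Lemmas 5 and 6. Otherwise Lemma 4 splits off a Legendrian cylinder for each
$\cP_j$ on which $C\not\equiv0$. The corresponding fields $e_j$ are mutually
orthogonal, by (\ref{beta}) and because $\alpha(e_j,\cP_k)=0$ for $k\neq0,j$. By Lemma
3, the remaining factor is of type iii). All the splittings come from parallel
distributions, so de Rham's theorem makes them global when $M$ is complete.

For the converse, $\nabla\alpha$ must have type $(3,0)+(0,3)$ on each factor. This is
clear for i), ii) and iii), and Lemma 7 gives it for v). A Legendrian cylinder $\psi$
is a Riemannian product and is Lagrangian in $\C^3$. So multiplication by $i$ is a
parallel map from the tangent to the normal bundle, and
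$\alpha(\partial_t,\cdot)=i\,d\psi$ is parallel. Along $L$, $\alpha(X,\bar Y)$ is a
constant multiple of $\la X,\bar Y\ra\psi$, which is parallel too. The claim follows
from the symmetry of $\nabla\alpha$. $\square$

\sect{III - Proof of Theorem 2}

Write the quaternions as $\mathbb H=\C\oplus j\C$ and put $z=x+iy$. Given a solution
$u$, define a real form $\gamma$ and, for $|\lambda|=1$, complex forms $\pi_\lambda$ by
$$2i\gamma=u_{\bar z}d\bar z-u_zdz,\quad \sigma=e^udz,\quad\rho=e^{-u}d\bar z,\quad
\pi_\lambda=\lambda\sigma+\bar\lambda\rho .$$
Then
$$d\sigma=2i\gamma\wedge\sigma,\qquad d\rho=2i\gamma\wedge\rho,\qquad
d\gamma=4\sinh2u\;dx\wedge dy=-i\bar\pi_\lambda\wedge\pi_\lambda .$$
These equations say that $\Omega_\lambda=i\gamma+j\pi_\lambda$ is flat. So there are
maps $F_\lambda$ from $D$ to the unit quaternions with
$F_\lambda^{-1}dF_\lambda=\Omega_\lambda$. Let $\delta=e^{i\pi/3}$ and
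$S^2=\{(\tau,w)\in\R\times\C:\tau^2+|w|^2=1\}$. We define
$\varphi:D\times S^2\to\mathbb H^2$ by
\begin{equation}\label{phi}
\varphi(z,\tau,w)=\Big(F_\delta(z)\big(\tfrac1{\sqrt3}+i\tau\big)F_{\bar\delta}(z)^{-1},\ F_1(z)\,w\Big).
\end{equation}
For $w=0$ this is Bobenko's formula [Bo] for surfaces of constant mean curvature in
$S^3$.

\head{Lemma 8}

The map (\ref{phi}) is an exceptional immersion of $D\times\C P^1$. If $u$ is not
constant, the induced metric has holonomy $U(2)$ and is not locally symmetric.

\head{Proof of Lemma 8:}

For $p_k\in\C$ let $[p_0,p_1,p_2,p_3]$ denote
$\big(F_\delta(p_0+jp_1)F_{\bar\delta}^{-1},\,F_1(p_2+jp_3)\big)$, whose squared length
is $\sum|p_k|^2$. If the $p_k$ are differential forms, the four components of
$d[p_0,p_1,p_2,p_3]$ are
\begin{equation}\label{rule}
\begin{array}{l}
dp_0-\bar\pi_\delta\wedge p_1+\pi_{\bar\delta}\wedge\bar p_1,\\
dp_1-2i\gamma\wedge p_1+\pi_\delta\wedge p_0-\pi_{\bar\delta}\wedge\bar p_0,\\
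dp_2+i\gamma\wedge p_2-\bar\pi_1\wedge p_3,\\
dp_3-i\gamma\wedge p_3+\pi_1\wedge p_2 .
\end{array}
\end{equation}
In particular
$$d\varphi=\big[\,i\,d\tau,\ i(1+\tau)\sigma-i(1-\tau)\rho,\ dw+i\gamma w,\ w(\sigma+\rho)\,\big].$$
So $\varphi$ is an immersion, with induced metric
$$g=d\tau^2+|dw+i\gamma w|^2+h|dz|^2,\qquad h=2(1+\tau)e^{2u}+2(1-\tau)e^{-2u}.$$

Where $w=re^{i\nu}\neq0$, put $\chi=d\nu+\gamma$ and $\varpi=r^{-2}d\tau+i\chi$. Then
$g=r^2|\varpi|^2+h|dz|^2$. Identify $D\times S^2$ with $D\times\C P^1$ by the
diffeomorphism $\big(z,\,e^{u/2}w/(1-\tau)\big)$. The logarithmic differential of the
second coordinate is $\varpi+u_zdz$. So $\varpi$ and $dz$ have type $(1,0)$, and $g$ is
Hermitian. Its fundamental form is $\omega_1+\omega_2$, where
$$\omega_1=d\tau\wedge\chi,\qquad\omega_2=h\,dx\wedge dy .$$
This form is closed, since $h_\tau=4\sinh2u$. Hence $g$ is K\"ahler. We have
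$$d\varphi\circ J=\big[-ir^2\chi,\ -(1+\tau)\sigma-(1-\tau)\rho,\
w(\tau\chi+ir^{-2}d\tau),\ iw(\sigma-\rho)\,\big].$$
Put $\mu=\bar\varpi\wedge dz$. By (\ref{rule}), $d(d\varphi\circ J)=[B_0,B_1,B_2,B_3]$,
where
\begin{align*}
B_0&=2i\tau\omega_1-ir^2d\gamma+4i\big(\bar\delta(1+\tau)e^{2u}-\delta(1-\tau)e^{-2u}\big)dx\wedge dy\\
&=\sqrt3\,\omega_2+i\tau(2\omega_1+\omega_2),\\
B_1&=-d\tau\wedge(\sigma-\rho)+ir^2\chi\wedge(\sigma+\rho)=-r^2(e^u\mu-e^{-u}\bar\mu),\\
B_2&=w\,(2\omega_1+\tau\,d\gamma+4\cosh2u\;dx\wedge dy)=w\,(2\omega_1+\omega_2),\\
B_3&=i(dw+i\gamma w)\wedge(\sigma-\rho)+w(\sigma+\rho)\wedge(\tau\chi+ir^{-2}d\tau)\\
&=-iw\big((1+\tau)e^u\mu+(1-\tau)e^{-u}\bar\mu\big).
\end{align*}
On a K\"ahler manifold, $d(d\varphi\circ J)(v,Jv)=-2\alpha^{(1,1)}(v,v)$. Taking the
trace gives $\Delta\varphi=-3\varphi$. So $\varphi$ is minimal in the sphere
$|\varphi|^2=4/3$.

Let $v$ be a unit vector and $s_k=\omega_k(v,Jv)$, so that $s_1+s_2=1$. On the pair
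$(v,Jv)$ we find
$$|B_0|^2+|B_2|^2=3s_2^2+(2s_1+s_2)^2,\qquad |B_1|^2+|B_3|^2=r^2h|\mu|^2=4s_1s_2 .$$
The sum is $4$. Thus $|\alpha^{(1,1)}(v,v)|=1$, by continuity also where $w=0$, and
$\varphi$ is exceptional.

The rotations of $w$ are holomorphic isometries, so their fixed curve
$\Sigma=\{\tau=1\}$ is totally geodesic. Near it,
$g=4e^{2u}|dz|^2+|dw+i\gamma w|^2+O(|w|^2)$, so its normal connection is $d+i\gamma$.
Let $Z,X\in T'$ be unit vectors, respectively tangent and normal to $\Sigma$. Then
$k=\la R(Z,\bar Z)X,\bar X\ra$ satisfies
$$|k|=\tfrac12\,|1-e^{-4u}| .$$
This is not constant on $\Sigma$, so $\nabla R\not\equiv0$. By the rotational symmetry,
$R(X,\bar Z)$ sends $Z$ to $kX$ and $X$ to $0$. The spheres $z=\mbox{const}$ have
curvature $1$. They are totally geodesic, because the orthogonal lifts of $\partial_x$
and $\partial_y$ carry them isometrically to one another. So $R(X,\bar X)$ has trace
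$1+k$ on $T'$. At a point where $k\neq0,-1$, the operators $R(X,\bar Z)$, $R(Z,\bar X)$
and $R(X,\bar X)$ generate the Lie algebra $\End T'$. Hence the holonomy is $U(2)$.
$\square$

\bigskip

It remains to find compact examples. Consider the equation
\begin{equation}\label{sg}
u_{xx}+u_{yy}+8t^2\sinh2u=0
\end{equation}
in H\"older spaces of functions on $\C/\Gamma$ invariant under $z\mapsto\delta z$. In
this class the first positive eigenvalue $\Lambda$ of $-\Delta$ is simple. An
eigenfunction is the sum $f$ of the six characters given by the shortest vectors of the
dual lattice. It is not in the range of $\Delta+\Lambda$. So the theorem on bifurcation
from a simple eigenvalue [C-R] gives a smooth curve of solutions
$(t_\epsilon,u_\epsilon)$, with $16t_0^2=\Lambda$ and
$u_\epsilon=\epsilon f+O(\epsilon^2)$.

We normalize integrals of functions so that $\int1=1$. Counting pairs and quadruples of
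sixth roots of unity with sum zero gives $\int f^2=6$ and $\int f^4=90$. Multiplying
(\ref{sg}) by $f$ and integrating, we get
$16t_\epsilon^2=\Lambda(1-10\epsilon^2+O(\epsilon^3))$. Therefore
\begin{equation}\label{en}
W(\epsilon):=t_\epsilon^2\int\cosh2u_\epsilon=t_0^2\big(1+2\epsilon^2+O(\epsilon^3)\big).
\end{equation}

In the coordinate $z'=t_\epsilon e^{is}z$, the function $u_\epsilon$ solves the equation
of Theorem 2. The corresponding form $\Omega_1$ is
$$\Omega=i\gamma+j\,t_\epsilon\big(e^{is}e^{u_\epsilon}dz+e^{-is}e^{-u_\epsilon}d\bar z\big).$$

\head{Lemma 9}

There are pairs $(\epsilon,s)$, with $\epsilon\neq0$ arbitrarily small, for which a
solution of $F^{-1}dF=\Omega$ is $l\Gamma$-periodic for some integer $l\geq1$.

\head{Proof of Lemma 9:}

For $\epsilon=0$ the monodromy along $z\mapsto z+1$ is $\exp(2t_0j\cos s)$. Choose $s_0$
for which it differs from $\pm1$. The two monodromies commute. So near $(0,s_0)$ we can
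choose $F$ and real numbers $\ell_1,\ell_2$, smoothly in $(\epsilon,s)$, with
$$F(z+1)=e^{i\ell_1}F(z),\qquad F(z+\delta)=e^{i\ell_2}F(z).$$
We compute the Jacobian of $(\ell_1,\ell_2)$ by means of the symplectic form of Atiyah
and Bott [A-B]. Write $z=x_1+x_2\delta$ and $\ell=\ell_1dx_1+\ell_2dx_2$. The map
$G=e^{-i(\ell_1x_1+\ell_2x_2)}F$ is $\Gamma$-periodic. For the derivative with respect to
either parameter,
$$G\dot\Omega G^{-1}=i\dot\ell+d_\ell(\dot GG^{-1}),\qquad d_\ell=d+[i\ell,\ \cdot\ ].$$
Here $d_\ell$ is flat and metric, and $d_\ell(i\dot\ell)=0$. With the Euclidean inner
product of $\mathbb H$, Stokes' theorem gives
$$\frac{\partial(\ell_1,\ell_2)}{\partial(\epsilon,s)}
=\int_{\C/\Gamma}\la\partial_\epsilon\Omega\wedge\partial_s\Omega\ra .$$
The integrand equals $-2\,\partial_\epsilon(t_\epsilon^2\cosh2u_\epsilon)\,dx\wedge dy$. So
the Jacobian is a nonzero multiple of $W'(\epsilon)$. By (\ref{en}) it does not vanish for
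small $\epsilon\neq0$. Hence $\ell_1,\ell_2\in2\pi\mathbb Q$ for a set of pairs which is
dense near $(0,s_0)$. $\square$

\bigskip

Fix such a pair. As $u_\epsilon$ is invariant under rotation by $\delta$, we may take
$$F_1=F,\qquad F_\delta(z)=F(\delta z),\qquad F_{\bar\delta}(z)=F(\bar\delta z).$$
All three are $l\Gamma$-periodic. So (\ref{phi}) descends to $(\C/l\Gamma)\times\C P^1$,
which is biholomorphic to $(\C/\Gamma)\times\C P^1$. When $\epsilon\to0$, the
$\Gamma$-periodic metrics $g$ converge smoothly to a product of a flat plane and a round
sphere. The positive numbers $\max|\nabla R|$ therefore tend to zero, and infinitely many
of the examples are pairwise non-isometric. $\square$

\sect{IV - Remarks}

\noindent{\bf 1 -}

Suppose that the restricted holonomy of $M$ is irreducible and $m\geq3$. By Lemmas 1, 5
and 6, every ppmc immersion of $M$ is pluriminimal or has parallel second fundamental
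form. Theorem 2 shows that this fails for $m=2$, even when $M$ is compact. An immersion
into $S^{n-1}$ is ppmc exactly when it is ppmc in $\R^n$, so Theorem 1 also covers
submanifolds of spheres.

\head{2 -}

Exceptional immersions have an intrinsic description, like that of surfaces of constant
mean curvature by a metric and a Hopf differential. Scale so that $b=1$, and identify $N$
with $\End T'$ through $a$. By (\ref{b}),
\begin{equation}\label{trace}
\la\eta,\zeta\ra=\tr(a_\eta a_\zeta)\quad\mbox{if}\quad\tr a_\eta=0 .
\end{equation}
The immersion is determined by the tensor $S_{XY}=a_{q(X,Y)}$, which is trace free and has
$S_{XY}Z$ symmetric. The Codazzi equation says that $S$ is holomorphic and that
$(\nabla_WS)_{XY}Z$ is symmetric. The Gauss equation says that $\tr(S_{XY}S_{ZW})$ is
symmetric and that, on $T'$,
\begin{equation}\label{gauss}
R(X,\bar Y)=\la X,\bar Y\ra I+\la\,\cdot\,,\bar Y\ra X-\sum_kS_{YE_k}^*S_{XE_k}.
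\end{equation}

Conversely, every such $S$ on a simply connected K\"ahler surface comes from an exceptional
immersion, because the Ricci equation holds automatically. Its $(2,0)$ part is
(\ref{wedge}). Its $(1,1)$ part is trivial on $H$, and on a trace free $a=a_\eta$ it reads
$$[R(X,\bar Y),a]=[\la\,\cdot\,,\bar Y\ra X,a]
+\sum_k\big(\tr(S_{YE_k}^*a)S_{XE_k}-\tr(S_{XE_k}a)S_{YE_k}^*\big).$$
This follows from (\ref{gauss}), since $\tr(Ba)A-\tr(Aa)B=-[BA,a]$ for trace free
$2\times2$ matrices.

\head{3 -}

The compact examples of Theorem 2 are not simply connected, and this cannot be avoided:

\head{Corollary 1}

A ppmc immersion of a compact simply connected K\"ahler manifold into $\R^n$ is a product of
immersions of the following types:

i) minimal two-spheres in round spheres;

ii) immersions with parallel second fundamental form.

\head{Proof of Corollary 1:}

The factors of Theorem 1 are compact and simply connected. This excludes pluriminimal
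factors and Legendrian cylinders. On a two-sphere the holomorphic differential $q_H$
vanishes, so a surface factor is minimal in a round sphere. It remains to prove that $S=0$
when $\varphi$ is exceptional. We take $b=1$.

We first show that each $\theta_X$ is nilpotent, by the finiteness argument of [U] and
[O-V]. Split $\theta=\theta'+\theta''$ into types. By (\ref{GR}), (\ref{comm}) and the ppmc
condition, $\nabla+\lambda\theta'+\lambda^{-1}\theta''$ is flat for all $\lambda\in\C^*$. So
there are maps $\Phi_\lambda:M\to SO(8,\C)$ with $\Phi_\lambda(x_0)=I$ and
$$\Phi_\lambda^{-1}d\Phi_\lambda=(\lambda-1)\theta'+(\lambda^{-1}-1)\theta''.$$
In holomorphic coordinates $\bar\partial_k\theta_j=[\theta_{\bar k},\theta_j]$, and hence
$$\partial_j\bar\partial_k\Phi_\lambda+(\partial_j\Phi_\lambda)\theta_{\bar k}
+(\bar\partial_k\Phi_\lambda)\theta_j=0 .$$
The trace of this equation is a linear system independent of $\lambda$, whose principal part
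is the Laplacian. Its solution space has finite dimension. By unique continuation, a solution
depends linearly on its jet of some fixed order at $x_0$. Thus $\Phi_\lambda$ and
$\Phi_\lambda^{-1}=\Phi_\lambda^{\,t}$ are Laurent polynomials in $\lambda$. The degree of
$\Phi_\lambda^{-1}\partial_j^{\,l}\Phi_\lambda$ is then bounded independently of $l$, while its
coefficient of $\lambda^l$ is $\theta_j^{\,l}$. So $\theta_j$ is nilpotent.

Suppose that some $S_{XX}$ is invertible, and let $\theta_X(Y+\bar Z)=0$. By (\ref{b}),
$$S_{XY}+\la X,\bar Z\ra I+\la\,\cdot\,,\bar Z\ra X=0 .$$
The trace gives $\la X,\bar Z\ra=0$. Evaluation on $X$ then gives $S_{XX}Y=0$, so $Y=Z=0$.
Thus $\theta_X$ maps the complex tangent space bijectively onto $N$. Being skew, it is
invertible, which is a contradiction.

So every $S_{XX}$ is singular and trace free, and $\tr S_{XX}^2=0$. By symmetry,
$\tr(S_{XY}S_{ZW})=0$. Isotropic subspaces of $\mathfrak{sl}_2(\C)$ have dimension at most
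one. At a point where $S\neq0$ we therefore have
$$S_{XY}Z=\ell(X)\ell(Y)\ell(Z)\,E,$$
for a linear form $\ell$ and a unit vector $E\in\ker\ell$. By (\ref{gauss}), $R(E,\bar E)$
acts as $2$ on $E$ and as $1$ on $E^\perp$. Hence $R(E,\bar E)S=-S$, and (\ref{Boch}) gives
$\nabla^2_{\bar E,E}|S|^2>0$. This is impossible at a maximum of $|S|$. So $S=0$. $\square$

\bigskip

For instance, let $M$ be $\C P^m$, $m\geq2$, with any K\"ahler metric admitting a ppmc
immersion into some $\R^n$. As $b_2(M)=1$, there is only one factor. So $\alpha$ is parallel
and the metric is symmetric, hence of constant holomorphic curvature. Lemma 6 and the proof
above give (\ref{b}) and $q=0$, which determine $\varphi$ up to a rigid motion. Thus $\varphi$
is the standard embedding. The case $m=2$, $n=8$ is due to [E-F-T2].

\begin{thebibliography}{B-E-F-T}
\small
\bibitem[A-B]{AB} M. F. Atiyah, R. Bott, The Yang--Mills equations over Riemann surfaces,
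Philos. Trans. Roy. Soc. London A 308 (1983), 523--615.
\bibitem[B]{B} A. L. Besse, Einstein Manifolds, Springer, 1987.
\bibitem[Bo]{Bo} A. I. Bobenko, All constant mean curvature tori in $\R^3$, $S^3$, $H^3$ in
terms of theta-functions, Math. Ann. 290 (1991), 209--245.
\bibitem[B-E-F-T]{BEFT} F. E. Burstall, J.-H. Eschenburg, M. J. Ferreira, R. Tribuzy, K\"ahler
submanifolds with parallel pluri-mean curvature, Differential Geom. Appl. 20 (2004), 47--66.
\bibitem[C-R]{CR} M. G. Crandall, P. H. Rabinowitz, Bifurcation from simple eigenvalues,
J. Funct. Anal. 8 (1971), 321--340.
\bibitem[D-G]{DG} M. Dajczer, D. Gromoll, Real Kaehler submanifolds and uniqueness of the Gauss
map, J. Differential Geom. 22 (1985), 13--28.
\bibitem[E]{E} J. Erbacher, Reduction of the codimension of an isometric immersion,
J. Differential Geom. 5 (1971), 333--340.
\bibitem[E-F-T1]{EFT1} J.-H. Eschenburg, M. J. Ferreira, R. Tribuzy, Isotropic ppmc immersions,
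Differential Geom. Appl. 25 (2007), 351--355.
\bibitem[E-F-T2]{EFT2} J.-H. Eschenburg, M. J. Ferreira, R. Tribuzy, A characterization of the
standard embeddings of $\C P^2$ and $Q^3$, J. Differential Geom. 84 (2010), 289--300.
\bibitem[E-K-T]{EKT} J.-H. Eschenburg, A. Kollross, R. Tribuzy, Codimension of immersions with
parallel pluri-mean curvature, Differential Geom. Appl. 27 (2009), 691--695.
\bibitem[F-T]{FT} M. J. Ferreira, R. Tribuzy, Parallel mean curvature surfaces in symmetric
spaces, Ark. Mat. 52 (2014), 93--98.
\bibitem[Fe]{Fe} D. Ferus, Symmetric submanifolds of Euclidean space, Math. Ann. 247 (1980),
81--93.
\bibitem[M]{M} J. D. Moore, Isometric immersions of Riemannian products, J. Differential Geom. 5
(1971), 159--168.
\bibitem[O-V]{OV} Y. Ohnita, G. Valli, Pluriharmonic maps into compact Lie groups and
factorization into unitons, Proc. London Math. Soc. 61 (1990), 546--570.
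\bibitem[U]{U} K. Uhlenbeck, Harmonic maps into Lie groups (classical solutions of the chiral
model), J. Differential Geom. 30 (1989), 1--50.
\bibitem[Y]{Y} S.-T. Yau, Submanifolds with constant mean curvature I, Amer. J. Math. 96 (1974),
346--366.
\end{thebibliography}

\end{document}
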